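\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\st}{\operatorname{st}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Interpretable groups in ordered abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe, up to finite index, the groups interpretable in an arbitrary ordered abelian group $(\Gamma,+,<)$. There are two main results.

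\noindent Theorem 1. Any group interpretable in $\Gamma$ has a definable abelian subgroup of finite index.

\noindent Theorem 2. Up to finite index, any such group is the subgroup of $\Gamma^n$ generated by a box, modulo a finitely generated subgroup and the points of the box that lie in a definable subgroup.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the class of groups interpretable in ordered abelian groups.

Eleftheriou and Starchenko \cite{ES} showed that a definably compact, definably connected group in an ordered vector space is a quotient of a $\bigvee$-definable subgroup of a power of that space by a lattice. Onshuus and Vicar\'ia \cite{OV} proved that groups definable in Presburger arithmetic are abelian-by-finite, and that the bounded ones are, up to finite index, quotients of the same kind. Acosta L\'opez \cite{Ac} removed the boundedness assumption, and so listed all groups definable in Presburger arithmetic up to finite index.

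These proofs rest on cell decomposition. A general ordered abelian group $\Gamma$ is much more complicated. It can have infinite definable families of convex subgroups, it can interpret an arbitrary linear order \cite{CH}, and $\Gamma/m\Gamma$ can be infinite. It need not eliminate imaginaries \cite{Li}, and the weak elimination of imaginaries in \cite{Vi} assumes bounded regular rank. We show that both theorems of \cite{OV} nevertheless extend to all interpretable groups in all ordered abelian groups.

\begin{theorem}\label{A}
Any group interpretable in an ordered abelian group has a definable abelian subgroup of finite index.
\end{theorem}

A \emph{box} in $\Gamma^n$ is a set $B=\{x\in L: |\lambda_ix|\le c_i \text{ for } i\le k\}$, where the $\lambda_i$ are linear forms with integer coefficients and $L$ is a definable subgroup of an explicit kind (Definition \ref{box}). We write $\gen B$ for the group it generates.

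\begin{theorem}\label{B}
Let $G$ be a group interpretable in an ordered abelian group $\Gamma$. Then some definable subgroup of finite index in $G$ is definably isomorphic to
\[
\gen B\big/\big(\gen{B\cap K}+\Lambda\big),
\]
where $B\subseteq\Gamma^n$ is a box, $K\le\Gamma^n$ is a definable subgroup, and $\Lambda\le\gen B$ is finitely generated. If the universe of $G$ is a subset of a power of $\Gamma$, one can take $K=0$.
\end{theorem}

These follow from Theorems \ref{abelian} and \ref{main}. When $\Gamma$ is $\omega$-saturated we can take $\Lambda$ to be a lattice, and conversely all quotients by lattices are interpretable. The rank of the lattice is the dimension of the compact group $G/G^{00}$ (Corollary \ref{torus}). Presburger arithmetic eliminates imaginaries, so there $K=0$ and we obtain quotients of the kind found in \cite{OV,Ac}.

We use no dimension theory and no description of the imaginaries. The starting point is that, in an indiscernible sequence of tuples from $\Gamma$, the point $a_1-a_2+a_3$ has the same type as $a_1$. Theorem \ref{A} holds in every NIP expansion of an abelian group with this property. For Theorem \ref{B} we show that the differences of realizations of a complete type over a model form a group. The model for both statements is the theorem of Hrushovski and Pillay on weakly normal stable groups \cite{HP}.

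\section{Preliminaries}

Unless we say otherwise, $\Gamma$ is a monster model and $M$ is a small elementary submodel. Definable sets may use parameters and may live in imaginary sorts. A \emph{linear form} is a map $\Gamma^n\to\Gamma$ given by a linear combination with integer coefficients. Indiscernible sequences are indexed by $\Q$, or by an open interval of $\Q$, which we identify with $\Q$ when convenient. If $p$ is a type in an abelian group, then $p-p$ denotes $\{a-a': a,a'\models p\}$.

\subsection{Relative quantifier elimination}

Cluckers and Halupczok \cite{CH} introduce imaginary sorts $\mathcal S_\ell,\mathcal T_\ell,\mathcal T_\ell^+$, for $\ell$ prime, called the \emph{auxiliary sorts}. Each of them indexes a $\emptyset$-definable family of convex subgroups $\Gamma_\alpha$. They carry some $\emptyset$-definable unary predicates and the total preorder $\Gamma_\alpha\subseteq\Gamma_\beta$. This preorder is a linear order on $\mathcal S_\ell$ and on $\mathcal T_\ell$, and $\mathcal T_\ell^+$ is a copy of $\mathcal T_\ell$. So on any finite union of auxiliary sorts we may refine it to a $\emptyset$-definable linear order.

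Let $1_\alpha$ be the least positive element of $\Gamma/\Gamma_\alpha$ if there is one, and $0$ otherwise. Let $\Gamma_\alpha^{[m']}$ be the intersection of the groups $\Delta+m'\Gamma$ over the convex subgroups $\Delta\supsetneq\Gamma_\alpha$. By a \emph{chain} $(H_\alpha)$ we mean one of the families
\[
(\Gamma_\alpha),\qquad (\Gamma_\alpha+m\Gamma),\qquad (\Gamma_\alpha^{[m']}+m\Gamma),
\]
with $m,m'\ge1$ fixed and $\alpha$ ranging over one auxiliary sort. Chains are $\emptyset$-definable, and $H_\alpha$ contains $\Gamma_\alpha$ and increases with $\alpha$. The next fact is Theorem 1.8 of \cite{CH}, together with Remark 1.9 there.

\begin{fact}\label{QE}
Every formula $\varphi(x)$ in the language of ordered groups is equivalent to a finite disjunction of formulas $\exists\theta\,(\xi(\theta)\wedge\psi(x,\theta))$. Here $\theta$ is a tuple of auxiliary variables, and $\xi$ involves only auxiliary sorts, with their preorder and unary predicates. The formula $\psi$ is a conjunction of conditions
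\[
\lambda x-k1_\alpha\in H_\alpha/\Gamma_\alpha,\qquad\qquad \lambda x-k1_\alpha<0 \ \text{ in }\Gamma/\Gamma_\alpha,
\]
and of their negations, where $\lambda$ is a linear form, $k\in\Z$, $(H_\alpha)$ is a chain and $\alpha$ is a coordinate of $\theta$.
\end{fact}

A binary relation $R$ on a linear order is \emph{monotone} if $x'\le x\mathrel Ry\le y'$ implies $x'\mathrel Ry'$. The following is due to Simon \cite[Proposition 4.1]{Si1}.

\begin{fact}\label{monotone}
In a linear order with unary predicates and monotone relations, every formula is equivalent to a Boolean combination of $\emptyset$-definable unary predicates and $\emptyset$-definable monotone relations.
\end{fact}

\begin{corollary}\label{max}
Let $\xi$ be as in Fact \ref{QE}. If $\theta\equiv\theta'$ satisfy $\xi$, then so does their coordinatewise maximum.
\end{corollary}

\begin{proof}
If a monotone relation has the same truth value at $(\alpha,\beta)$ and at $(\alpha',\beta')$, then it has that truth value at $(\max(\alpha,\alpha'),\max(\beta,\beta'))$. The preorder is monotone for the linear order refining it, so Fact \ref{monotone} applies.
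\end{proof}

\subsection{NIP and generic sets}

Ordered abelian groups are NIP by a theorem of Gurevich and Schmitt \cite{GS}. For the following, see \cite{Si2}; the first part is a consequence of the Baldwin--Saxl lemma, and the equality of forking and dividing is from \cite{CK}.

\begin{fact}\label{NIP}
In an NIP theory the following hold.
\begin{enumerate}
\item The intersection of a uniformly definable family of subgroups of index at most $k$ has finite index.
\item A formula forks over $M$ if and only if it divides over $M$. A global type that does not fork over $M$ is $M$-invariant.
\end{enumerate}
\end{fact}

We will also need a standard consequence of amenability.

\begin{lemma}\label{wide}
Let $S$ be a subgroup, type-definable over $M$, of an $M$-definable abelian group. There is a complete type $q$ over $M$, concentrating on $S$, such that $S$ is covered by finitely many translates of any definable set containing $q-q$.
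\end{lemma}

\begin{proof}
Since $S$ is abelian, it has an invariant finitely additive probability measure on all its subsets. Choose $q$ so that $Y\cap S$ has positive measure for all $Y\in q$. By compactness, a definable set $Z\supseteq q-q$ contains $(Y\cap S)-(Y\cap S)$ for some $Y\in q$. A maximal family of disjoint translates $s_j+(Y\cap S)$ in $S$ is finite, and the sets $s_j+Z$ cover $S$.
\end{proof}

\section{Interpretable groups are abelian-by-finite}

\subsection{Parallelograms in indiscernible sequences}

\begin{definition}
A \emph{gauge} is a total preorder $\preceq$ on $\Gamma^n$ of one of the following two kinds, where $\lambda$ is a linear form and $(H_\alpha)$ is a chain.
\begin{enumerate}
\item $x\preceq y$ if $|\lambda x|\le m|\lambda y|$ for some $m\in\mathbb N$.
\item $x\preceq y$ if $\lambda x$ belongs to every $H_\alpha$ that contains $\lambda y$.
\end{enumerate}
\end{definition}

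For any gauge, $\{x:x\preceq y\}$ is a subgroup, and $\{x:x\prec y\}$ is a subgroup or is empty.

\begin{remark}\label{subdivide}
Suppose that $(t_i)$ is a sequence in $\Gamma$, indiscernible over $e\in\Gamma$, and that $|e|\le m|t_1-t_2|$ for some $m$. Then $m'|e|\le|t_i-t_j|$ for all $m'$ and all $i\ne j$. Indeed, the sequence is monotone, and we can divide the interval between $i$ and $j$ into $mm'$ pieces.
\end{remark}

The next proposition is the only place where we use quantifier elimination.

\begin{proposition}\label{perturb}
Let $(a_i)$ be a sequence in $\Gamma^n$, indiscernible over $A\subseteq\Gamma$. Let $d\in A^n$ satisfy $d\preceq a_1-a_2$ for every gauge. Then
\[
a_1-a_2+a_3+d\equiv_A a_1.
\]
\end{proposition}

\begin{proof}
Let $b=a_1-a_2+a_3+d$. Suppose that the $a_i$ satisfy a formula $\exists\theta\,(\xi(\theta)\wedge\psi(x,\theta))$ as in Fact \ref{QE}, where the linear forms may now have constant terms from $\gen A$. We must show that $b$ satisfies it too. Choose witnesses $\theta_i$, and for each coordinate $\alpha_i$ of $\theta_i$ choose a representative in $\Gamma$ of $1_{\alpha_i}$. By Ramsey's theorem and compactness we may assume that the sequence of all these data is $A$-indiscernible. Let $\theta^*$ be the coordinatewise maximum of $\theta_1$ and $\theta_3$. It satisfies $\xi$ by Corollary \ref{max}. We check that each condition occurring in $\psi$ has the same truth value at $(b,\theta^*)$ as at the $(a_i,\theta_i)$.

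Fix such a condition, with term $\lambda x+c-k1_\alpha$ and chain $(H_\alpha)$; for an inequality we take $H_\alpha=\Gamma_\alpha$. Let $u_i$ be the representative of $1_{\alpha_i}$. The situation is symmetric under reversing the sequence, so assume $\alpha_1\le\alpha_3$. Then $u_1-u_2\in\Gamma_{\alpha_3}$. This is clear if $\Gamma_{\alpha_i}$ is constant, and otherwise both $u_1$ and $u_2$ lie in $\Gamma_{\alpha_3}$. Hence $u_1-u_2+u_3$ represents $1_{\alpha_3}$, and the values of the term at $(a_i,\theta_i)$ and at $(b,\theta^*)$ are represented by
\[
t_i=\lambda a_i+c-ku_i,\qquad t=t_1-t_2+t_3+\lambda d.
\]

Put $H=H_{\alpha_3}$. If $t_3\in H$, then $t_i\in H_{\alpha_i}\subseteq H$ for $i=1,2$, so $t_1-t_2\in H$. If $t\in H$, then by indiscernibility $t_0-t_2+t_3+\lambda d\in H$, so $t_0-t_1\in H$, and again $t_1-t_2\in H$. In either case $\lambda(a_1-a_2)\in H$, so $\lambda d\in H$ and $t-t_3\in H$. Therefore $t\in H$ if and only if $t_3\in H$.

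For an inequality it remains to compare signs when $t,t_3\notin\Gamma_{\alpha_3}$. The $t_i$ are monotone and all have the same sign. If $\lambda d\in\Gamma_{\alpha_3}$, then $t$ has the sign of $t_1-t_2+t_3$, which lies between $t_1$ and $t_3$. If $\lambda d\notin\Gamma_{\alpha_3}$, then $\lambda(a_1-a_2)\notin\Gamma_{\alpha_3}$, and so $|\lambda(a_1-a_2)|\le2|t_1-t_2|$. Remark \ref{subdivide} then gives $|\lambda d|\le|t_i-t_j|$ for $i\ne j$, so $t$ itself lies between $t_1$ and $t_3$.
\end{proof}

\begin{definition}
An expansion of an abelian group has the \emph{parallelogram property} if, in a monster model, $a_1-a_2+a_3\equiv_Aa_1$ for every $A$-indiscernible sequence $(a_i)$ of tuples from the group.
\end{definition}

Ordered abelian groups have this property: take $d=0$ above. The set $A$ may be allowed to contain imaginaries, because an $A$-indiscernible sequence is indiscernible over some model containing $A$. By Ramsey's theorem and compactness, the property is equivalent to the following statement.
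\begin{itemize}
\item[$(*)$] For every definable $Y\subseteq\Gamma^m$ there is an $N$ such that, for all $w_1,\dots,w_N\in Y$, there are $t_1<t_2<t_3$ with $w_{t_1}-w_{t_2}+w_{t_3}\in Y$.
\end{itemize}

\subsection{Making definable functions additive}

For the rest of this section, $\Gamma$ is a monster model of any NIP expansion of an abelian group with the parallelogram property. We fix an interpretable group $G$ and a definable surjection $\pi:\Gamma^n\to G$, and we name their parameters.

Let $a^1,\dots,a^N$ be sequences of real tuples, mutually indiscernible over $A$, and let $P$ be an $A$-definable function to $G$. For $\bar\imath\in\Q^N$ write $a(\bar\imath)=(a^1_{i_1},\dots,a^N_{i_N})$. An \emph{indiscernible lift} of $P$ is a family $c(\bar\imath)\in\Gamma^n$ with $\pi(c(\bar\imath))=P(a(\bar\imath))$, such that the type over $A$ of finitely many pairs $(a(\bar\imath),c(\bar\imath))$ depends only on the order type of their indices in each coordinate. Such lifts exist by the product Ramsey theorem and compactness.

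Along a sequence of multi-indices in which each coordinate is constant or strictly monotone, the pairs $(a(\bar\imath),c(\bar\imath))$ form an $A$-indiscernible sequence. The parallelogram property therefore gives
\begin{equation}\label{lift}
\pi\big(c(\bar\imath)-c(\bar\jmath)+c(\bar k)\big)=P\big(a(\bar\imath)-a(\bar\jmath)+a(\bar k)\big)
\end{equation}
whenever, for each $s$, either $i_s=j_s=k_s$ or $j_s$ is strictly between $i_s$ and $k_s$.

\begin{definition}
A \emph{shift} of an indiscernible sequence $(a_i)$ is a sequence $(a_u-a_v+a_i)_{i\in J}$, where $J$ is an open interval and either $u<v<J$ or $J<v<u$. A sequence is \emph{derived} from $(a_i)$ if it is obtained from it by finitely many shifts.
\end{definition}

Sequences derived from mutually indiscernible sequences are again mutually indiscernible. A function to a linear order can become constant after a shift. The next lemma says that this cannot happen for a function to a group.

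\begin{lemma}\label{nondeg}
Let $(a_i)$ be $A$-indiscernible and let $F$ be an $A$-definable function to $G$. If $F$ is constant along a shift of $(a_i)$, then it is constant along $(a_i)$.
\end{lemma}

\begin{proof}
By symmetry, assume that $F(a_i-a_j+a_k)$, for $i<j<k$, does not depend on $k$. We first show that it does not depend on $i$ either.

Suppose it does, so that every change of $i$ changes the value. Given $N$, let $a^s$ be the restriction of the sequence to $(s,s+1)$, and let $c$ be an indiscernible lift of $P(x_1,\dots,x_N)=F(x_1)\cdots F(x_N)$. Fix a multi-index $\bar k$, and for each $s$ fix $\bar k^s$ differing from $\bar k$ exactly in coordinate $s$. Given $S\subseteq\{1,\dots,N\}$, choose $\bar\imath,\bar\jmath$ with $i_s<j_s<k_s,k^s_s$ for $s\in S$ and $i_s>j_s>k_s,k_s^s$ for $s\notin S$. Put $e_S=c(\bar\imath)-c(\bar\jmath)$. By \eqref{lift}, the elements $\pi(e_S+c(\bar k))$ and $\pi(e_S+c(\bar k^s))$ are products with the same factors, except possibly for the $s$-th ones, and these agree exactly when $s\in S$. So the formula $\pi(y+x)=\pi(y+x')$ has the independence property, a contradiction.

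Hence $F(a_i-a_j+a_k)=h_j$ depends only on $j$. Applying the parallelogram property to $(a_1-a_2+a_k)_{k>2}$ and to $(a_i-a_4+a_5)_{i<4}$, we get
\[
h_2=F(a_1-a_2+a_3-a_4+a_5)=h_4.
\]
So all the $h_j$ equal some $h$, and $(a_i)$ is indiscernible over $Ah$. One more application gives $F(a_i)=h$ for all $i$.
\end{proof}

Let $a,a'$ be mutually indiscernible over $A$, and let $F(x,y)$ be an $A$-definable function to $G$. Write $F_{ij}=F(a_i,a'_j)$. We say that $F$ \emph{splits} on $(a,a')$ if $F_{00}^{-1}F_{01}=F_{10}^{-1}F_{11}$.

\begin{corollary}\label{descend}
If $F$ splits on a pair of sequences derived from $a$ and $a'$, then it splits on $(a,a')$.
\end{corollary}

\begin{proof}
Splitting says that $F(x,a'_0)^{-1}F(x,a'_1)$ is constant along $a$. It also says that $F(a_1,y)F(a_0,y)^{-1}$ is constant along $a'$. So Lemma \ref{nondeg} lets us undo the shifts one at a time.
\end{proof}

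\begin{lemma}\label{linearize}
Let $a^1,\dots,a^N$ be mutually indiscernible over $A$, and let $P$ be an $A$-definable function to $G$. There are sequences $b^s$ derived from $a^s$, and tuples $u^s_i\in\Gamma^n$, such that for all $\bar\imath$
\[
P(b^1_{i_1},\dots,b^N_{i_N})=\pi(u^1_{i_1}+\dots+u^N_{i_N}).
\]
\end{lemma}

\begin{proof}
We show by induction on $r<N$ that, after passing to derived sequences, there is an indiscernible lift of the form
\[
c(\bar\imath)=u^1_{i_1}+\dots+u^r_{i_r}+w(i_{r+1},\dots,i_N).
\]
The case $r=0$ is trivial, and the case $r=N-1$ is the lemma. Given $c$ of this form, put $\bar h=(i_1,\dots,i_r)$, and for $i_{r+1}<0$ and $i_{r+2},\dots,i_N>0$ define
\[
c'(\bar\imath)=c(\bar h,i_{r+1},-1,\dots,-1)-c(\bar h,0,0,\dots,0)+c(\bar h,1,i_{r+2},\dots,i_N).
\]
By \eqref{lift}, this is an indiscernible lift of $P$ for the following sequences: $a^s$ for $s\le r$, the shift $(a^s_i-a^s_0+a^s_1)_{i<0}$ for $s=r+1$, and the shifts $(a^s_{-1}-a^s_0+a^s_i)_{i>0}$ for $s>r+1$. It has the required form for $r+1$.
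\end{proof}

\subsection{Commutativity}

From now on, let $N$ be given by $(*)$ for the set
\[
Y=\{(x,y,z,w): \pi(x)\pi(y)^{-1}\pi(z)=\pi(w)\}.
\]
In this subsection, intervals with endpoints in $\{1,\dots,N\}$ are sets of integers, and $1_I$ is the indicator function of $I$. The use of the FC-centre below follows B. H. Neumann's solution of a problem of Erd\H os \cite{N2}.

\begin{theorem}\label{abelian}
Let $G$ be a group interpretable in an NIP expansion of an abelian group with the parallelogram property. Then $G$ has an abelian normal subgroup of finite index, definable over the same parameters as $G$.
\end{theorem}

\begin{proof}
Let $\Phi$ be the normal subgroup of elements of $G$ whose centralizer has finite index.

\begin{claim}
$\Phi$ has finite index in $G$.
\end{claim}

\begin{proof}
Suppose not. A group is not a finite union of cosets of subgroups of infinite index \cite{N1}. So for any $m$ we can successively choose $g^s_i\in G$, for $s\le N$ and $i\le m$, such that whenever $i\ne i'$ and $j\ne j'$, the element $(g^s_i)^{-1}g^s_{i'}$ is not in $\Phi$ and, for $s<N$, does not commute with $g^{s+1}_j(g^{s+1}_{j'})^{-1}$. Lift these elements to $\Gamma^n$, and extract mutually indiscernible sequences $a^1,\dots,a^N$ whose images have the same non-commutation property.

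Let $F(x,y)=(\pi(x)\pi(y))^{-1}$. This function splits on a pair $(a,a')$ exactly when $\pi(a_0)^{-1}\pi(a_1)$ commutes with $\pi(a'_1)\pi(a'_0)^{-1}$. So it splits on none of the pairs $(a^s,a^{s+1})$.

Apply Lemma \ref{linearize} to $P=\pi(x_1)\cdots\pi(x_N)$, and write $y_s(i)=\pi(b^s_i)$. For $I\subseteq[1,N]$ let
\[
Q(I)=y_1(1_I(1))\cdots y_N(1_I(N)),\qquad c(I)=\textstyle\sum_s u^s_{1_I(s)}.
\]
Then $\pi(c(I))=Q(I)$, and $c(I)$ is an affine function of $1_I$. For every $t$ we have
\[
Q([1,t])\,Q(\emptyset)^{-1}\,Q((t,N])=Q([1,N]).
\]
Apply $(*)$ to the corresponding $N$ quadruples of lifts. We get $t_1<t_2<t_3$ such that
\begin{equation}\label{swap}
Q(I)\,Q(\emptyset)^{-1}\,Q([1,N]\setminus I)=Q([1,N]),\qquad I=[1,t_1]\cup(t_2,t_3].
\end{equation}
For $i=0,1$ let $C_i$ and $D_i$ be the ordered products of the $y_s(i)$ over $s\in(t_1,t_2]$ and over $s\in(t_2,t_3]$ respectively. After cancellation, \eqref{swap} reads
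\[
C_0D_1D_0^{-1}C_0^{-1}C_1D_0=C_1D_1.
\]
This says that $g=C_0^{-1}C_1$ commutes with $h=D_1D_0^{-1}$.

Let $s=t_2$. Obtain $g'$ from $g$ by replacing $y_s(1)$ with $y_s(2)$, and obtain $h'$ from $h$ by replacing $y_{s+1}(1)$ with $y_{s+1}(2)$. By mutual indiscernibility, each of $g,g'$ commutes with each of $h,h'$. Hence
\[
g^{-1}g'=y_s(1)^{-1}y_s(2)\quad\text{commutes with}\quad h'h^{-1}=y_{s+1}(2)y_{s+1}(1)^{-1}.
\]
So $F$ splits on $(b^s,b^{s+1})$. By Corollary \ref{descend} it splits on $(a^s,a^{s+1})$, a contradiction.
\end{proof}

The group $\Phi$ is the increasing union of the definable sets $\Phi_k=\{g:[G:C_G(g)]\le k\}$. Finitely many cosets of $\Phi$ partition $G$, so by compactness $\Phi=\Phi_k$ for some $k$. By Fact \ref{NIP}(1), $C_G(\Phi)$ has finite index. So the centre of $\Phi$ is the subgroup we want.
\end{proof}

This proves Theorem \ref{A}.

\begin{remark}
Theorem \ref{abelian} also applies to the expansion of an ordered abelian group by all externally definable sets, and hence to any expansion by convex subgroups. Indeed, by a theorem of Shelah (see \cite{Si2}) that expansion is NIP and all its definable sets are externally definable, and $(*)$ passes from a set to its trace on a subgroup.
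\end{remark}

For abelian groups the same method gives more. We now write $G$ additively.

\begin{proposition}\label{additive}
Suppose $G$ is abelian. Then every $A$-definable function $F(x,y)$ to $G$ splits on every pair $(a,a')$ of sequences mutually indiscernible over $A$.
\end{proposition}

\begin{proof}
Restrict each of $a,a'$ to $N$ disjoint open intervals of $\Q$, and apply Lemma \ref{linearize} to these $2N$ sequences and to $P=\sum_sF(x_s,y_s)$. Let $F_s(i,j)$ be the values of $F$ on the $s$-th derived pair. For $I,J\subseteq[1,N]$, the element $Q(I,J)=\sum_sF_s(1_I(s),1_J(s))$ has a lift that is an affine function of $(1_I,1_J)$. For every $t$,
\[
Q([1,t],(t,N])-Q([1,t),(t,N])+Q([1,t),\emptyset)=Q([1,t],\emptyset).
\]
By $(*)$ there are $t_1<t_2<t_3$ with $Q(I,J)-Q(I',J)+Q(I',\emptyset)=Q(I,\emptyset)$, where
\[
I=[1,t_1]\cup(t_2,t_3],\qquad I'=[1,t_1)\cup[t_2,t_3),\qquad J=(t_1,t_2]\cup(t_3,N].
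\]
The sets $I$ and $I'$ differ only at $t_1,t_2,t_3$, and of these only $s=t_2$ is in $J$. So the equation reduces to $F_s(0,1)-F_s(1,1)+F_s(1,0)=F_s(0,0)$. Corollary \ref{descend} completes the proof.
\end{proof}

\section{Boxes and the differences of a type}

We return to ordered abelian groups.

\subsection{Boxes}

For $c>0$ let $O(c)$ be the convex subgroup generated by $c$. There is a unique order-preserving homomorphism $O(c)\to\R$ sending $c$ to $1$. We write it as $y\mapsto\st(y/c)$, and we call its kernel $o(c)$. We say that $c$ is \emph{continuous} if this map is onto. In the monster model the image is closed. So if $c$ is not continuous, then the image is $\frac1m\Z$ for some $m$, and $o(c)=\{y:2m|y|<c\}$ is definable.

\begin{definition}\label{box}
A subgroup of $\Gamma^n$ is \emph{basic} if it has the form $\lambda^{-1}(H)$, where $\lambda$ is a linear form and $H$ is a subgroup of $\Gamma$ that either is convex or contains $m\Gamma$ for some $m\ge1$. A \emph{box} is a set
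\[
B=\{x\in L:|\lambda_ix|\le c_i\text{ for }i=1,\dots,k\},
\]
where $k\ge0$, the $\lambda_i$ are linear forms, $c_i>0$, and $L$ is a finite intersection of basic subgroups $\lambda^{-1}(H)$ with $H$ definable. The box is \emph{continuous} if all the $c_i$ are.
\end{definition}

A box always comes with such a presentation. For rational $\varepsilon>0$, let $B_\varepsilon$ be the box given by the inequalities $|\lambda_ix|\le\varepsilon c_i$. Put $U(B)=L\cap\bigcap_i\lambda_i^{-1}(O(c_i))$, and let $\st:U(B)\to\R^k$ be the homomorphism with coordinates $\st(\lambda_ix/c_i)$. Finite intersections of continuous boxes are continuous boxes.

\begin{remark}\label{cover}
Suppose a subgroup $S\le\Gamma^n$ is covered by finitely many translates of $B$. Then $S\cap L$ has finite index in $S$. Also $\lambda_i(S)\subseteq o(c_i)$, since the multiples of an element outside $o(c_i)$ cannot be covered by finitely many intervals of length $2c_i$. In particular, a subgroup that is an intersection of boxes is an intersection of basic subgroups.
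\end{remark}

\begin{lemma}\label{scale}
\begin{enumerate}
\item If $B$ is a continuous box, then $\st(U(B))$ is a vector subspace of $\R^k$, and $U(B)=\gen{B_\varepsilon}$ for every $\varepsilon$.
\item Let $S$ be an intersection of basic subgroups, $\mu$ a linear form and $e>0$ continuous. If $\mu(S)\not\subseteq o(e)$, then for every $\rho\in\R$ there is $y\in S$ with $\mu y\in O(e)$ and $\st(\mu y/e)=\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=\bigcap_mm\Gamma$, a divisible group. If $c$ is continuous, then by saturation $\st(\cdot/c)$ maps $D\cap O(c)$ onto $\R$.

Given $x\in\Gamma^n$, the convex subgroups determine a flag in the $\Q$-span of the coordinates of $x$. Choose a basis of positive elements $t_j\in\Gamma$ adapted to this flag, and write $x=\sum_jt_jv_j$ with $v_j\in\Q^n$. For a convex subgroup $\Delta$ and a linear form $\lambda$, we have $\lambda x\in\Delta$ if and only if $t_j\in\Delta$ whenever $\lambda v_j\ne0$. Hence, for any $t'_j\in D\cap O(t_j)$, the point $y=\sum_jt'_jv_j$ belongs to every basic subgroup that contains $x$.

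For (1), let $x\in U(B)$ and $\rho\in\R$. Choose $t_j'$ with $\st(t'_j/t_j)=\rho$ if $O(t_j)$ is one of the $O(c_i)$, and put $t'_j=0$ otherwise. Then $y\in U(B)$ and $\st(y)=\rho\st(x)$, so $\st(U(B))$ is a subspace. If $\rho=1/m$ with $m$ large, then both $y$ and $x-my$ lie in $B_\varepsilon$.

For (2), take $x\in S$ with $\mu x\notin o(e)$, and take $j$ with $\mu v_j\ne0$ and $t_j\notin o(e)$. Then $y=t'v_j$ works for a suitable $t'\in D\cap O(e)$.
\end{proof}

Results extending local homomorphisms appear in \cite{OV,Ac}. We deduce ours from the Steinitz lemma \cite{GrS}: vectors of norm at most $1$ in a $k$-dimensional real normed space, with sum zero, can be ordered so that all partial sums have norm at most $k$. No saturation is needed.

\begin{lemma}\label{extend}
Let $B$ be a box with $k$ inequalities, in any ordered abelian group. Let $f$ be a map from $B_{k+1}$ to an abelian group such that $f(x+y)=f(x)+f(y)$ whenever $x,y,x+y\in B_{k+1}$. Then $f|_B$ extends to a homomorphism on $\gen B$.
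\end{lemma}

\begin{proof}
It suffices to show that $\sum_jf(x_j)=0$ whenever $x_1,\dots,x_m\in B$ have sum $0$. Apply the Steinitz lemma to the vectors $\st(x_j)$, with the maximum norm. After reordering, all partial sums of the $x_j$ lie in $B_{k+1}$. So $\sum_jf(x_j)=f(0)=0$.
\end{proof}

\subsection{The differences of a type form a group}

Fix a complete type $p$ over $M$ in $\Gamma^n$. We first find a single indiscernible sequence in $p$ that is spread out for several gauges at once.

\begin{lemma}\label{spread}
Let $\preceq_1,\dots,\preceq_k$ be gauges, and let $z_l,z'_l\models p$ for $l\le k$. There is a sequence $(a_i)$ of realizations of $p$, indiscernible over $M$ and all the $z_l,z_l'$, such that $z_l-z'_l\preceq_la_1-a_2$ for every $l$.
\end{lemma}

\begin{proof}
List the $z_l,z'_l$ as $y=(y_1,\dots,y_m)$. Let $(y^t)_{t\in\Q}$ be a Morley sequence over $M$ of a global coheir of $\tp(y/M)$, with $y^0=y$. Suppose $b\models p$ is definable over $My^{<t}$, and $t<t'$. Then $b,y^t_j,y_j^{t'}$ is a Morley sequence of a coheir of $p$, so $b-y^t_j+y^{t'}_j\models p$ by the parallelogram property. By induction, if $t_0<\dots<t_{2m}<0<t_{2m+1}<\dots<t_{4m}$, then
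\[
y_1^{t_0}+\sum_{j=1}^m\big(y_j^{t_{2j}}-y_j^{t_{2j-1}}\big)+\sum_{j=1}^m\big(y_j^{t_{2m+2j}}-y_j^{t_{2m+2j-1}}\big)\models p.
\]
Let each $t_u$ be a strictly increasing function of $i\in\Q$, with values in an interval of its own, and call the resulting sum $a_i$. The sequence $(a_i)$ is indiscernible over $My$.

Fix $l$ and drop it from the notation. Put $e^t=z^t-z'^t$ and $H^t=\{x:x\prec e^t\}$, and suppose for a contradiction that $a_1-a_2\in H^0$. The $H^t$ are then subgroups, linearly ordered by inclusion, and $e^t\notin H^t$. Moving just one of the indices occurring in $a_1-a_2$ slightly does not change its type over $y^0$. Subtracting, and using indiscernibility, we get
\[
y_j^t-y_j^{t'}\in H^s\qquad\text{for all $j$, whenever $t<t'$ and $s\notin[t,t']$.}
\]
In particular $z^1-z^2\in H^3$. Since $\tp(y^2y^3/My^1)$ is finitely satisfiable in $M$, the tuples $z^1$ and $z'^1$ have the same type over $My^2y^3$. So $z'^1-z^2\in H^3$ too, and $e^1\in H^3$. By indiscernibility $e^1\in H^2$, so the $H^t$ increase with $t$. But $e^2-e^1\in H^0\subseteq H^2$. Hence $e^2\in H^2$, a contradiction.
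\end{proof}

\begin{theorem}\label{types}
The set $T=p-p$ is a subgroup of $\Gamma^n$, and it is an intersection of $M$-definable continuous boxes. Moreover, $p$ has a global $M$-invariant extension $\hat p$ that is invariant under translation by $T$.
\end{theorem}

\begin{proof}
For now let $T$ be the set of those $d$ such that for every gauge there are $z,z'\models p$ with $d\preceq z-z'$. This is an $M$-invariant subgroup containing $p-p$.

Let $D\subseteq T$ be finite, and let $A$ be a small set containing $M$ and the coordinates of the elements of $D$. For each $d\in D$ and each gauge, impose the following condition on a sequence $(a_i)$ in $p$, for all $i\ne j$: for a gauge of the first kind, $|\lambda d|\le|\lambda(a_i-a_j)|$; for a gauge of the second kind, $d\preceq a_i-a_j$. These conditions are first order, and any finitely many of them can be met by Lemma \ref{spread} and Remark \ref{subdivide}. By Ramsey's theorem and compactness, some $A$-indiscernible sequence in $p$ meets all of them. By Proposition \ref{perturb}, the point $b=a_1-a_2+a_3$ realizes $p$, and $b+d\equiv_Ab$ for all $d\in D$.

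It follows that $T=p-p$. It also follows that the global partial type
\[
\Pi=p\cup\{\varphi(x+d)\leftrightarrow\varphi(x): d\in T,\ \varphi\text{ a formula over }\Gamma\}
\]
is consistent. As $\Pi$ is $M$-invariant, no finite conjunction of its formulas divides over $M$. By Fact \ref{NIP}(2), $\Pi$ extends to a complete $M$-invariant type $\hat p$.

It remains to describe $T$ by boxes. Given $Z\in p$ and a gauge, define an $M$-definable set $E\supseteq T$ as follows. For a gauge of the first kind, $x\in E$ if $|\lambda x|\le|\lambda(z-z')|$ for some $z,z'\in Z$. For a gauge of the second kind, $x\in E$ if $x\preceq z-z'$ for some $z,z'\in Z$. By compactness, $T$ is the intersection of all these sets. So it is enough to find an $M$-definable continuous box between $T$ and each $E$.

In the second case $E=\lambda^{-1}(H)$, where $H$ is definable and is a union of intersections of members of one chain. So $E$ is itself a box with $k=0$. In the first case $E=\lambda^{-1}(C)$, with $C$ definable, convex and symmetric. If $C$ is a subgroup we are done. Otherwise there is a positive $c\in C\cap M$ with $2c\notin C$. Since $T$ is a group, $\lambda(T)\subseteq o(c)$. We take the box $\{x:|\lambda x|\le c\}$ if $c$ is continuous, and $\lambda^{-1}(o(c))$ if it is not.
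\end{proof}

\section{Characterizing interpretable groups}

\subsection{Every abelian interpretable group is locally linear}

Let $G$ be an abelian interpretable group and $\pi:\Gamma^n\to G$ a definable surjection, both defined over $M$. As in \cite{Ac}, we obtain a homomorphism by taking differences at a generic point.

\begin{proposition}\label{hom}
Let $p$ be a complete type over $M$ in $\Gamma^n$, and let $T=p-p$. There is a homomorphism $f:T\to G$ such that
\[
f(a-a')=\pi(a)-\pi(a')\qquad\text{for all }a,a'\models p.
\]
It is the restriction of an $M$-definable function $\Gamma^n\to G$.
\end{proposition}

\begin{proof}
Take $\hat p$ from Theorem \ref{types}. Let $T'$ be the set of $d\in T$ such that $\hat p$ contains the formula $\pi(x+d)=\pi(x)+g$ for some $g\in G$, and for such $d$ put $f(d)=g$. Since $\hat p$ is invariant under $T$, the set $T'$ is a subgroup and $f$ is a homomorphism on it. Since $\hat p$ is $M$-invariant, $f(d)$ is definable over $Md$.

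Let $(a_i)$ be any Morley sequence of $\hat p$ over $M$. We show that $a_0-a_1\in T'$ and that $f(a_0-a_1)=\pi(a_0)-\pi(a_1)$.

Let $(b_j)$ be a Morley sequence of $\hat p$ over $M$ and all the $a_i$. The sequences $(a_i)_{i>-1}$ and $(b_j)$ are mutually indiscernible over $Ma_{-1}$. By Proposition \ref{additive}, the element
\[
g=\pi(b_j+a_0-a_{-1})-\pi(b_j+a_1-a_{-1})
\]
does not depend on $j$. Prolonging $(b_j)$ by one more term, we see that $\hat p$ contains the formula $\pi(x+a_0-a_{-1})=\pi(x+a_1-a_{-1})+g$. Translating by $a_{-1}-a_1\in T$ gives $a_0-a_1\in T'$. In the same way all the $a_i-a_j$ lie in $T'$.

Now let $F(x)=\pi(x)-\pi(b_0+x-a_{-1})$. The sequence $(a_i)_{i>-1}$ is indiscernible over the parameters of $F$. If $-1<i<j<k$, then adding $a_i-a_j$ to $a_k$ adds $f(a_i-a_j)$ to both terms of $F(a_k)$. So $F(a_i-a_j+a_k)=F(a_k)$, which does not depend on $i$. By Lemma \ref{nondeg} we get $F(a_0)=F(a_1)$, that is, $\pi(a_0)-\pi(a_1)=f(a_0-a_1)$.

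Finally, given $a,a'\models p$, let $b\models\hat p|Maa'$. Each of the pairs $(a,b)$ and $(a',b)$ occurs as $(a_0,a_1)$ in some Morley sequence. Subtracting, we get $a-a'\in T'$ and $f(a-a')=\pi(a)-\pi(a')$. So $T'=T$ and the graph of $f$ is type-definable over $M$. The last assertion follows by compactness.
\end{proof}

\subsection{Quotients by lattices}

A homomorphism on $\gen B$ is \emph{definable} if its restriction to $B$ is definable. Its restriction to each sum $B+\dots+B$ is then definable as well.

\begin{definition}
Let $B$ be a continuous box, $U=\gen B$ and $V=\st(U)$. Let $K\le\Gamma^n$ be a definable subgroup such that $W=\st(K\cap U)$ is a subspace of $V$. A \emph{lattice modulo $K$} is a subgroup $\Lambda\le U$ that the natural map $\sigma:U\to V/W$ sends isomorphically onto a discrete cocompact subgroup.
\end{definition}

\begin{remark}\label{converse}
In this situation $U/((K\cap U)+\Lambda)$ is an interpretable group. By cocompactness, some $B_R$ meets every coset. By discreteness, there is a finite $\Lambda_0\subseteq\Lambda$ such that an element of $B_{3R}$ lies in $(K\cap U)+\Lambda$ if and only if it lies in $K+\Lambda_0$. So equality and addition in the quotient are definable on $B_R$.
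\end{remark}

We can now show that, up to finite index, there are no other interpretable groups.

\begin{theorem}\label{main}
Let $\Gamma_0$ be any ordered abelian group and $G$ a group interpretable in $\Gamma_0$. There are a box $B\subseteq\Gamma_0^n$, a definable subgroup $K\le\Gamma_0^n$, a finitely generated subgroup $\Lambda\le\gen B$ and a definable homomorphism $f:\gen B\to G$, such that the image of $f$ is a definable subgroup $G_0$ of finite index and
\[
\ker f=\gen{B\cap K}+\Lambda.
\]
We can also require the following.
\begin{enumerate}
\item If the universe of $G$ is a subset of a power of $\Gamma_0$, then $K=0$.
\item If $\Gamma_0$ is $\omega$-saturated, then $B$ is continuous, $\gen{B\cap K}=\gen B\cap K$, and $\Lambda$ is a lattice modulo $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{abelian} we may assume that $G$ is abelian. We work in a monster model $\Gamma\succ\Gamma_0$, and return to $\Gamma_0$ at the end. Fix a definable surjection $\pi:\Gamma^n\to G$, and a model $M$ over which $G$ and $\pi$ are defined.

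Let $q$ be the type given by Lemma \ref{wide} for $G$, and let $p$ be a complete type over $M$ with $\pi(p)=q$. In case (1), take $\pi$ to be the identity on $G$, and take $p=q$. Let $T=p-p$, and let $f:\Gamma^n\to G$ be the definable function given by Proposition \ref{hom}. Then $f(T)=q-q$. Let $S$ be the kernel of $f|_T$. In case (1) we have $S=0$.

\begin{claim}\label{kernel}
There is a box $K_0$ with no inequalities such that $K_0\cap T$ is a subgroup of finite index in $S$.
\end{claim}

\begin{proof}
In case (1) take $K_0=0$. In general, let $q'$ be the type given by Lemma \ref{wide} for $S$. The function $f$ vanishes on $q'-q'$. By Theorem \ref{types} and compactness, it vanishes on a continuous box
\[
\{x\in K_0:|\mu_jx|\le e_j\text{ for }j=1,\dots,m\}\supseteq q'-q'.
\]
Finitely many translates of this box cover $S$. By Remark \ref{cover}, $K_0\cap S$ has finite index in $S$, and $\mu_j(S)\subseteq o(e_j)$ for all $j$. It remains to prove that $K_0\cap T\subseteq S$.

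For $0\le j\le m$ let $S_j=K_0\cap T\cap\bigcap_{i\le j}\mu_i^{-1}(o(e_i))$. This group is type-definable, and it is an intersection of basic subgroups by Theorem \ref{types} and Remark \ref{cover}. We have $S_m\subseteq S$. Suppose that $S_j\subseteq S$ with $j\ge1$. By compactness there is a rational $\delta>0$ such that $f$ vanishes on $\{x\in S_{j-1}:|\mu_jx|\le\delta e_j\}$. If $S_{j-1}\ne S_j$, then Lemma \ref{scale}(2) gives $x\in S_{j-1}$ with $\st(\mu_jx/e_j)=\delta/2$. Then $x\in S$, contradicting $\mu_j(S)\subseteq o(e_j)$. So $S_{j-1}=S_j$, and by induction $S_0\subseteq S$.
\end{proof}

Put $K=K_0+S$. This subgroup is a finite union of cosets of $K_0$, so it is definable. Now $T$ is a directed intersection of continuous boxes. So by compactness there is a continuous box $B\supseteq T$ such that
\begin{itemize}
\item $f(x+y)=f(x)+f(y)$ for all $x,y\in B$;
\item $f$ vanishes on $B\cap K_0$;
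\item if $x\in B$ and $f(x)=0$, then $x\in K$.
\end{itemize}
Since $T$ is a group, it is contained in every $B_\varepsilon$. Replacing $B$ by a suitable $B_\varepsilon$, we may assume by Lemma \ref{extend} that $f|_B$ extends to a homomorphism on $U=\gen B$. From now on $f$ denotes this homomorphism.

The definable set $f(B)$ contains $q-q$, so finitely many of its translates cover $G$. Hence $G_0=f(U)$ has finite index, and $G_0=f(B_R)$ for some $R$. In particular $G_0$ is definable.

\begin{claim}\label{lattice}
We have $K\cap U=\gen{B\cap K}$, and $\ker f=(K\cap U)+\Lambda$ for a lattice $\Lambda$ modulo $K$.
\end{claim}

\begin{proof}
Apply Lemma \ref{scale}(1) to the boxes $B$ and $B\cap K_0$. It shows that $V=\st(U)$ and $W=\st(K_0\cap U)$ are subspaces, and that $K_0\cap U=\gen{B\cap K_0}$. Now $S\subseteq T\subseteq B$ and $\st(T)=0$. So the group $K\cap U=(K_0\cap U)+S$ is generated by $B\cap K$, is contained in $\ker f$, and has image $W$ under $\st$.

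Let $\sigma:U\to V/W$ be the natural map, and let $\Omega$ be the image in $V/W$ of the open unit ball of $V$ for the maximum norm. Suppose that $x\in\ker f$ and $\sigma(x)\in\Omega$. After subtracting an element of $K_0\cap U$ we have $x\in B$, and therefore $x\in K$. This shows that $\sigma(\ker f)$ is discrete, and that $\ker f\cap\ker\sigma=K\cap U$. Since $U=B_R+\ker f$, the group $\sigma(\ker f)$ is also cocompact. Let $\Lambda$ be generated by elements $\ell_1,\dots,\ell_r\in\ker f$ that lift a basis of it.
\end{proof}

This proves the theorem in the monster model. Only finitely many parameters are involved. If $\Gamma_0$ is $\omega$-saturated, we can realize their type over the parameters of $G$ in $\Gamma_0$. All the conclusions then hold in $\Gamma_0$, by elementarity and, for the images under $\st$, by $\omega$-saturation.

Now let $\Gamma_0$ be arbitrary. In the monster model, replace $B$ by a large $B_R$, so that $f(B)=G_0$ and all the $\ell_i$ lie in $B$. Let $k$ be the number of inequalities of $B$. By compactness there is an $m$ for which the following statements hold.
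\begin{itemize}
\item $B$ is a box, $K$ is a subgroup (trivial in case (1)), and $G_0$ is a subgroup of $G$ of index at most $m$.
\item $f$ is additive on $B_{k+1}$ in the sense of Lemma \ref{extend}, and $f(B)=G_0$.
\item The set $E=(B\cap K)\cup\{\pm\ell_1,\dots,\pm\ell_r\}$ is contained in $B$, and $f$ vanishes on it.
\item If $x,y,z\in B$ and $f(x)+f(y)=f(z)$, then $x+y-z$ is a sum of $m$ elements of $E$.
\end{itemize}
Together they form one first order condition on the parameters, so they can be satisfied in $\Gamma_0$. There $f|_B$ extends to a homomorphism from $\gen B$ onto $G_0$, by Lemma \ref{extend}, and its kernel contains $\gen E$. By the second and fourth statements, every element of $\gen B$ is congruent modulo $\gen E$ to an element of $B$, and every $x\in B$ with $f(x)=0$ lies in $\gen E$. So the kernel is $\gen E=\gen{B\cap K}+\Lambda$.
\end{proof}

\begin{remark}
The passage to finite index cannot be avoided, as $\Gamma\rtimes\{\pm1\}$ shows. Neither can $K$. If $\gen B/\Lambda$ has exponent $2$ and $\Lambda$ is finitely generated, then $\gen B$ is finitely generated and the quotient is finite. So $K\neq0$ is needed for $G=\Gamma/2\Gamma$ whenever this group is infinite.
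\end{remark}

We finish with an analogue of Pillay's conjecture, in the spirit of \cite{ES}. It shows that the rank of the lattice is an invariant of $G$. Recall that $G^{00}=G_0^{00}$ is the smallest type-definable subgroup of bounded index, and that $G/G^{00}$ is a compact group in the logic topology \cite{Si2}.

\begin{corollary}\label{torus}
In the monster model, let $G_0$ and $\Lambda$ be as in Theorem \ref{main}(2), and let $r$ be the rank of $\Lambda$. Then $G_0/G^{00}$ has a closed profinite subgroup with quotient $(\R/\Z)^r$.
\end{corollary}

\begin{proof}
Let $U^0$ be the kernel of $\st$, a type-definable group. The map $\sigma$ induces a homomorphism from $G_0$ onto $(V/W)/\sigma(\Lambda)\cong(\R/\Z)^r$ with kernel $f(U^0)$, under which closed sets have type-definable preimages. So $G^{00}\subseteq f(U^0)$, and we must show that $f(U^0)/G^{00}$ is profinite.

The group $S=U^0\cap f^{-1}(G^{00})$ is type-definable, and has bounded index in $U^0$. Let $q$ be given by Lemma \ref{wide} for $S$. By Theorem \ref{types}, the subgroup $q-q$ of $S$ is an intersection of boxes. Each of these boxes covers $U^0$ with boundedly many translates, and so with finitely many. By Remark \ref{cover}, each of them meets $U^0$ in a subgroup of finite index. Hence $U^0/(q-q)$ is profinite, and so is its quotient $f(U^0)/G^{00}$.
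\end{proof}

\end{document}
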